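\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
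\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rows}{rows}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\title{Dependent Choice in iterated symmetric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karagila and Schilhan introduced countable support iterations of symmetric extensions. They asked whether Dependent Choice is preserved at limit stages and, if not, whether some combinatorial condition is equivalent to its preservation. We answer both questions and prove an analogue of Shelah's iteration theorem for proper forcing. $\DC$ can fail at stage $\omega$ when all iterands are $\sigma$-closed and have $\sigma$-complete filters, and at stage $\omega_1$ when all earlier stages satisfy $\AC$. On the other hand, $\ZF+\DC$ proves that every countable support iteration of \emph{proper Boolean} systems is proper, and hence preserves $\DC$. A symmetric extension is given by such a system if and only if it satisfies $\DC$ and preserves stationary sets. The normal form behind this equivalence also yields, over $\ZFC$, a distributivity law which is equivalent to the preservation of $\DC_\kappa$ by an arbitrary symmetric system.
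\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A method of iteration is only as useful as our control over its limit stages. For forcing with countable support, this control comes from Shelah's theorem that properness is preserved \cite[Chapter III]{Shelah}. Its hypothesis concerns one step at a time, and it is a property of the extension rather than of the poset: a forcing is proper exactly when it preserves stationary sets of countable sets.

For symmetric extensions, the property that one most often needs to retain is the Principle of Dependent Choice, $\DC$. Much is known about a single step. Karagila \cite{KarDC} showed that over $\ZFC$, closure or a chain condition preserves $\DC$ when the filter of subgroups is sufficiently complete. Asper\'o and Karagila \cite{AK} developed proper forcing in $\ZF+\DC$ and proved that it preserves $\DC$. Karagila and Schilhan showed that distributive forcing need not do so \cite{KSdist}, and they characterized the permutation models in which $\DC$ holds \cite{KSgeom}.

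Less is known about iterations. The first general framework \cite{KarIt} had finite supports. Karagila and Schilhan \cite{KS} extended it to arbitrary ideals, with the preservation of $\DC$ as a principal motivation, and showed that completeness of the filters and uniformly witnessed closure pass to the limit. Filters at limit stages are also studied by Gilson \cite{Gilson}. The problem that Karagila and Schilhan single out is \cite[Question~4.11]{KS}. If all proper initial stages of a countable support iteration force $\DC$, does the limit? If not, is there a combinatorial condition equivalent to the preservation of $\DC$? They point out that this is unclear even at limits of uncountable cofinality.

There are two obstacles to using Shelah's theorem here. First, the maximum principle fails for symmetric names, so a suitable condition may be forced to exist without having a name. Second, an iterand which is proper in the symmetric extension need not be proper in the surrounding generic extension. The forcing underlying a two-step iteration can thus collapse $\omega_1$ although neither step does (Example~\ref{ex:improper}).

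In this paper we overcome both obstacles. We call a system \emph{proper} if its filter is $\sigma$-complete and it has generic conditions with respect to \emph{symmetric} dense sets. We call it \emph{Boolean} if its forcing is a Boolean algebra of symmetric elements in which symmetric sets have suprema. Our main theorem, proved in $\ZF+\DC$, is that a countable support iteration of proper Boolean systems is proper and forces $\DC$ (Theorem~\ref{thm:main}). We then associate to every system a normal form which has the same extensions. It is proper and Boolean if and only if the system forces $\DC$ and preserves stationary sets (Theorem~\ref{thm:properchar}). So, as with forcing, all extensions with this property can be iterated to any length without losing it. The normal form also gives the exact combinatorial condition that was asked for, for every $\DC_\kappa$ (Theorem~\ref{thm:DCchar}).

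The first question, as posed, has a negative answer. We give an iteration of length $\omega$ of $\sigma$-closed systems with $\sigma$-complete filters whose limit collapses $\omega_1$ and violates $\AC_\omega$, whichever ideal of supports is used (Theorem~\ref{thm:omega}). In particular, no condition on the ideal alone preserves $\AC_\omega$, which settles a question raised after \cite[Question~4.12]{KS}. We also give an iteration of length $\omega_1$ of Boolean systems whose limit violates $\DC$, although $\AC$ holds at all earlier stages and no countable sequence of ordinals is added (Theorem~\ref{thm:omegaone}). The answer is positive when the cofinality of the limit exceeds $\omega_1$ and the sizes of the earlier stages (Proposition~\ref{prop:large}).

Several ideas are borrowed. The induction proving the main theorem follows Shelah's. The use of a largest generic condition comes from the Boolean treatment of iterated forcing in $\ZFC$, see \cite{VAS}. The normal form is an infinitary relative of the Vop\v{e}nka-style system in \cite[Theorem~12.2]{KS}. The counterexample of length $\omega_1$ rests on a failure of Fodor's lemma, a theme of \cite{KarFodor}.

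\section{Proper systems}\label{sec:proper}

We work in $\ZF$, indicate any further assumptions, and follow the notation of \cite{KS}.

\subsection{Symmetric systems}

A \emph{symmetric system} $\sS=(\bP,\sG,\sF)$ consists of a forcing notion, a group acting on it by automorphisms, and a normal filter of subgroups. The \emph{$\sS$-names} are the hereditarily symmetric names. They form the class $\HS$, and their values form the model $V[G]_\sS$ of $\ZF$. Statements that are forced refer to this model unless we say otherwise. If $N$ is a set of names, then $N^\bullet=\{(1,\dot x):\dot x\in N\}$.

A name is \emph{invariant} if all of $\sG$ fixes it. A subset of $\bP$ is \emph{symmetric} if some group in $\sF$ fixes it setwise, and \emph{symmetrically dense} if it is symmetric and dense. By a generic filter we always mean a $\bP$-generic one. These give the same extensions as the symmetrically generic filters of \cite{KS}, by \cite[Theorem~7.21]{KS}. Two systems are \emph{weakly equivalent} if they give rise to the same extensions.

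Every $\sS$-name is forced to equal a unique \emph{closed} $\sS$-name. If $y$ is defined in the extension from the values of some $\sS$-names, then $y$ has a closed name which is fixed by every automorphism fixing these names \cite[Lemmas~2.12 and~2.13]{KS}. We use this without comment. When a definition of a condition makes sense only for some generic filters, we let it return $1$ for the others.

\begin{definition}
A system is \emph{Boolean} if its forcing is $\bB\setminus\{0\}$ for a Boolean algebra $\bB$, the stabilizer $\fix(b)$ is in the filter for every $b\in\bB$, and every symmetric subset of $\bB$ has a supremum.
\end{definition}

For the trivial group this says that $\bB$ is complete. Every system has an equivalent \emph{Boolean form}, consisting of the elements of the Boolean completion whose stabilizers are in the filter \cite[proof of Proposition~5.15]{KS}. In a Boolean system with a $\sigma$-complete filter, every countable set of conditions is symmetric, and so has a supremum and an infimum.

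\subsection{Small models}

A \emph{small model} is a countable $M\prec_{\Sigma_2}V$. We say that $M$ is \emph{sufficiently elementary} if $M\prec_{\Sigma_n}V$, where $n$ is fixed and large enough for the finitely many formulas used below. By reflection, $\DC$ implies that every set belongs to a sufficiently elementary small model. If $M$ is a small model and $\theta\in M$, then $M\cap V_\theta\prec V_\theta$.

\begin{definition}
A set $Z\subseteq[Y]^{\leq\omega}$ is \emph{stationary} if whenever $x,Y\in V_\theta$, there is a countable $N\prec V_\theta$ with $x\in N$ and $N\cap Y\in Z$. A system \emph{preserves stationary sets} if it forces that every stationary set of the ground model is stationary.
\end{definition}

Under $\AC$ this is the usual notion of stationarity.

\begin{lemma}\label{lem:stat}
Let $Z\subseteq[Y]^{\leq\omega}$. If $M$ is a small model with $Y,Z\in M$ and $M\cap Y\in Z$, then $Z$ is stationary. If $Z$ is stationary, then there is such an $M$ which is sufficiently elementary and contains any prescribed set.
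\end{lemma}

\begin{proof}
Non-stationarity is a $\Sigma_2$ property. So if $Z$ is not stationary, then $M$ contains witnesses $\theta$ and $x$. Since $x\in M\cap V_\theta\prec V_\theta$, we get $M\cap Y\notin Z$. For the second statement, apply the definition to a large $\theta$ with $V_\theta\prec_{\Sigma_n}V$.
\end{proof}

\subsection{Properness}

\begin{definition}
Let $M$ be a small model with $\sS\in M$. A condition $q$ is \emph{$M$-generic} if $D\cap M$ is predense below $q$ for every symmetrically dense $D\in M$. The system $\sS$ is \emph{proper} if $\sF$ is $\sigma$-complete and, for every such $M$, every $p\in\bP\cap M$ has an $M$-generic extension.
\end{definition}

For the trivial group this is properness of the forcing. The requirement on $M$ depends only on $M\cap(\bP\cup\mathcal P(\bP))$. By Lemma~\ref{lem:stat}, it is therefore enough to check it for sufficiently elementary $M$ which contain a fixed parameter.

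We write $M[G]=\{\dot x^G:\dot x\in M\cap\HS\}$.

\begin{lemma}\label{lem:MG}
Suppose that $\sF$ is $\sigma$-complete and that $M$ is a sufficiently elementary small model containing $\sS$. Let $G$ be generic and $W=V[G]_\sS$.
\begin{enumerate}
\item The function $\dot x\mapsto\dot x^G$ on $M\cap\HS$ has an $\sS$-name. In particular, $M[G]$ is a countable set of $W$.
\item If $G$ contains an $M$-generic condition, then $M[G]$ is a small model in $W$ and $M[G]\cap V=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The natural name for the function in (1) is fixed by $\bigcap\{\sym(\dot x):\dot x\in M\cap\HS\}$, which is in $\sF$.

For (2), let $\varphi$ be $\Sigma_2$ and $\dot x\in M\cap\HS$. Consider the set of $p$ which force $\neg\exists y\,\varphi(y,\dot x)$, or force $\varphi(\dot y,\dot x)$ for some $\dot y\in\HS$. It is dense, belongs to $M$, and is fixed by $\sym(\dot x)$. Hence it has an element $p\in G\cap M$. If $W\models\exists y\,\varphi(y,\dot x^G)$, then $p$ is of the second kind, and a suitable $\dot y$ can be found in $M$. By the Tarski--Vaught test, $M[G]\prec_{\Sigma_2}W$. To see that $M[G]\cap V=M$, argue in the same way with the set of $p$ which force $\dot x=\check v$ for some $v$, or have no extension that does.
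\end{proof}

The next argument is the familiar one for proper forcing, as in \cite{AK}.

\begin{prop}[$\DC$]\label{prop:onestep}
A proper system forces $\DC$ and preserves stationary sets.
\end{prop}

\begin{proof}
Let $Z\subseteq[Y]^{\leq\omega}$ be stationary, and suppose that $p\Vdash\dot x,\check Y\in V_\theta$. Take a sufficiently elementary small model $M$ containing $\sS$ and all these objects, with $M\cap Y\in Z$. An $M$-generic $q\leq p$ forces that $M[G]\cap V_\theta$ is a countable elementary submodel of $V_\theta$ which contains $\dot x$ and meets $Y$ in $M\cap Y$. So $Z$ remains stationary.

Stationary sets exist by $\DC$. Hence every set of the extension lies in a countable elementary submodel $N$ of any large $V_\theta$. A serial relation in $N$ is still serial when restricted to $N$, and an enumeration of $N$ then produces an infinite chain.
\end{proof}

\begin{exmp}\label{ex:A}
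A system with a $\sigma$-complete filter and a $\sigma$-closed forcing is proper, and so is its Boolean form. In $\ZFC$, let $\bA$ be the poset of countable partial functions $\omega_1\times\omega_1\to2$. Let the permutations of $\omega_1$ act on the first coordinate, whose values we call \emph{rows}, and let the filter be generated by the pointwise stabilizers $\fix(E)$ of countable sets $E$. We denote this proper system by $\sA$. The generic rows $a_\iota\colon\omega_1\to2$ have symmetric names, and $A=\{a_\iota:\iota<\omega_1\}$ has an invariant name.
\end{exmp}

\section{Countable support iterations}\label{sec:iteration}

\subsection{Iterations}

We use the definition of \cite[\S4]{KS} without change, and recall what we need. In an iteration $\langle\sS_\alpha,\dot\sT_\alpha:\alpha\leq\delta\rangle$ with supports in an ideal $\sI$, each $\sS_\alpha=(\bP_\alpha,\sG_\alpha,\sF_\alpha)$ is a system, and $\dot\sT_\alpha$ is an invariant $\sS_\alpha$-name for a system $(\bQ_\alpha,\sH_\alpha,\sE_\alpha)$. The system $\sS_0$ is trivial. In general, $\sS_\alpha$ is described by three kinds of sequences of length $\alpha$, whose $\beta$th terms are $\sS_\beta$-names.
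\begin{enumerate}
\item A \emph{condition} $p$ consists of closed names $p(\beta)$ for elements of $\bQ_\beta$. We have $q\leq p$ if and only if $q\rest\beta\Vdash q(\beta)\leq p(\beta)$ for all $\beta$.
\item An \emph{automorphism} $\pi$ consists of names $\pi(\beta)$ for elements of $\sH_\beta$. It acts by $(\pi p)(\beta)=\pi(\beta)\bigl((\pi\rest\beta)(p(\beta))\bigr)$.
\item A \emph{generator} $H$ consists of names $H(\beta)$ for elements of $\sE_\beta$, where $H\rest\beta$ fixes $H(\beta)$. It stands for the group of all $\pi$ such that $\Vdash\pi(\beta)\in H(\beta)$ for every $\beta$. These groups generate $\sF_\alpha$.
\end{enumerate}
The \emph{support} of such a sequence is the set of $\beta$ at which it is not forced to be $1$, the identity, or $\sH_\beta$, respectively. Supports must be in $\sI$. In addition, for a condition $p$ there must be a generator $H$ such that $H\rest\beta$ fixes $p(\beta)$ for all $\beta$, and likewise for automorphisms.

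Let $\alpha<\gamma$. Padding with trivial terms, we regard conditions, automorphisms and names of $\sS_\alpha$ as belonging to $\sS_\gamma$. If $p\in\bP_\gamma$ and $u\leq p\rest\alpha$ in $\bP_\alpha$, then $u^\frown p\rest[\alpha,\gamma)$ is a condition below $p$. So a generic $G_\gamma$ induces a generic $G_\alpha$. We write $W_\alpha=V[G_\alpha]_{\sS_\alpha}$. The poset $\bP_{\alpha+1}$ is dense in the ordinary iteration $\bP_\alpha*\dot\bQ_\alpha$, and $W_{\alpha+1}$ is an extension of $W_\alpha$ by $\sT_\alpha$ \cite[Definition~3.1 and Theorem~3.3]{KS}.

\begin{lemma}[$\DC$]\label{lem:basic}
Consider a countable support iteration in which every $\sE_\beta$ is forced to be $\sigma$-complete.
\begin{enumerate}
\item Every $\sF_\alpha$ is $\sigma$-complete.
\item Every countably supported sequence of closed names for conditions is a condition, and likewise for automorphisms.
\item If every $\sT_\beta$ is forced to be Boolean, then $\bP_\alpha$ is separative and $\fix(p)\in\sF_\alpha$ for all $p\in\bP_\alpha$.
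\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is \cite[Proposition~4.8]{KS}. For (2), choose for each $\beta$ in the support a generator fixing the $\beta$th term, and take a generator contained in all of these.

For (3), suppose that $r\nleq p$. Then for some $\beta$, some $u\leq r\rest\beta$ forces $r(\beta)\wedge\neg p(\beta)>0$. Replace the first $\beta$ terms of $r$ by $u$, and the next by the name for this meet. The result is an extension of $r$ which is incompatible with $p$.

Next, let $H$ be a generator such that $H\rest\beta$ fixes $p(\beta)$ for all $\beta$. Let $K(\beta)$ be the closed name for $H(\beta)\cap\fix(p(\beta))$. This name is fixed by $H\rest\beta$, and $\supp K\subseteq\supp H\cup\supp p$. So $K$ is a generator, and it fixes $p$.
\end{proof}

\subsection{The preservation theorem}

\begin{thm}[$\DC$]\label{thm:main}
Let $\langle\sS_\alpha,\dot\sT_\alpha:\alpha\leq\delta\rangle$ be a countable support iteration in which every $\sT_\alpha$, $\alpha<\delta$, is forced to be proper and Boolean. Then $\sS_\delta$ is proper. In particular, it forces $\DC$ and preserves stationary sets.
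\end{thm}

Fix a sufficiently elementary small model $M$ containing the iteration, together with an enumeration of $M$. By Lemma~\ref{lem:basic}, $\{(p,\check p):p\in M\cap\bP_\alpha\}$ is an $\sS_\alpha$-name. So we may use $G_\alpha\cap M$ when defining $\sS_\alpha$-names, even though $G_\alpha$ itself is usually not in $W_\alpha$. The theorem follows from Lemma~\ref{lem:basic}(1), Proposition~\ref{prop:onestep}, and the case $\alpha=0$, $\gamma=\delta$ of the next lemma.

\begin{lemma}
Let $\alpha\leq\gamma\leq\delta$ be in $M$. Suppose that $q\in\bP_\alpha$ is $M$-generic and that $\dot s$ is an $\sS_\alpha$-name with
\[q\Vdash\dot s\in M\cap\bP_\gamma\text{ and }\dot s\rest\alpha\in\dot G_\alpha.\]
Then there is an $M$-generic $q^+\in\bP_\gamma$ such that $q^+\rest\alpha=q$, $\supp(q^+)\setminus\alpha\subseteq M$, and $q^+\Vdash\dot s\in\dot G_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, and may assume that $\alpha<\gamma$.

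\emph{Successor step.} Let $\gamma=\beta+1$. The inductive hypothesis, applied to $\dot s\rest\beta$, gives an $M$-generic $q'\in\bP_\beta$. Let $G$ be a generic filter containing $q'$, and work in $W_\beta$. By Lemma~\ref{lem:MG}, $N=M[G]$ is a small model. It contains $\sT_\beta$ and the condition $r=s(\beta)^G$, where $s=\dot s^G$. Let
\[m=r\wedge\bigwedge\Bigl\{\bigvee(D\cap N):D\in N\text{ is symmetrically dense in }\bQ_\beta\Bigr\}.\]
The suprema and the infimum are taken over countable sets, so they exist. The $N$-generic extensions of $r$ are exactly the conditions below $m$. As $\sT_\beta$ is proper, $m>0$.

We have defined $m$ from $\sT_\beta$, $s$ and the function of Lemma~\ref{lem:MG}(1). Therefore a single closed $\sS_\beta$-name $\dot m$ describes it for all $G$ containing $q'$. Let $q^+=q'^\frown\dot m$. Clearly $q^+\Vdash\dot s\in\dot G_\gamma$.

To see that $q^+$ is $M$-generic, let $D\in M$ be symmetrically dense in $\bP_\gamma$, and let $G*K$ be a generic filter containing $q^+$. Put $\dot D=\{(p,\dot r):p^\frown\dot r\in D\}$, which is a name for a dense subset of $\bQ_\beta$. If the generator $H$ fixes $D$, then $H\rest\beta$ fixes the name $\dot D$, and $H(\beta)$ is forced to fix its value. Thus $\dot D^G$ is symmetrically dense and belongs to $N$. Since $m\in K$, there is $\dot t\in M\cap\HS$ with $\dot t^G\in\dot D^G\cap K$.

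Consider the set of $u\in\bP_\beta$ such that either $u\Vdash\dot t\notin\dot D$, or there is $(p,\dot r)\in\dot D$ with $u\leq p$ and $u\Vdash\dot t=\dot r$. It is symmetrically dense and belongs to $M$, so it has an element $u\in G\cap M$. The second alternative holds for $u$, and we can take $(p,\dot r)\in M$. Then $p^\frown\dot r\in D\cap M\cap(G*K)$.

\emph{Limit step.} Let $\alpha=\alpha_0<\alpha_1<\cdots$ be elements of $M\cap\gamma$ which are cofinal in it. Let $\langle D_n:n<\omega\rangle$ list the symmetrically dense subsets of $\bP_\gamma$ in $M$. Starting from $q_0=q$ and $\dot s_0=\dot s$, we use $\DC$ to construct $M$-generic $q_n\in\bP_{\alpha_n}$ and $\sS_{\alpha_n}$-names $\dot s_n$ such that
\begin{enumerate}
\item[(a)] $q_n\Vdash\dot s_n\in M\cap\bP_\gamma$ and $\dot s_n\rest\alpha_n\in\dot G_{\alpha_n}$,
\item[(b)] $q_{n+1}\rest\alpha_n=q_n$ and $\supp(q_{n+1})\setminus\alpha_n\subseteq M$,
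\item[(c)] $q_{n+1}\Vdash\dot s_{n+1}\in D_n$ and $\dot s_{n+1}\leq\dot s_n$.
\end{enumerate}

Suppose that $q_n$ and $\dot s_n$ are given. Let $G$ be a generic filter containing $q_n$, let $s=\dot s_n^G$, and put
\[E=\{u\in\bP_{\alpha_n}:u\perp s\rest\alpha_n\text{, or }u\leq s'\rest\alpha_n\text{ for some }s'\in D_n\text{ with }s'\leq s\}.\]
This set is dense and belongs to $M$. By Lemma~\ref{lem:basic}(3), some generator $H$ fixes both $s$ and $D_n$. Then $H\rest\alpha_n$ fixes $E$, so $G$ meets $E\cap M$. As $s\rest\alpha_n\in G$, elementarity gives $s'\in D_n\cap M$ with $s'\leq s$ and $s'\rest\alpha_n\in G$.

The first such $s'$ in our enumeration of $M$ is definable from $s$ and $G\cap M$. Let $\dot s_{n+1}$ be its $\sS_{\alpha_n}$-name. The inductive hypothesis, applied to $q_n$ and $\dot s_{n+1}\rest\alpha_{n+1}$, provides $q_{n+1}$.

Let $q^+$ be $\bigcup_nq_n$, padded to length $\gamma$. It is a condition by Lemma~\ref{lem:basic}(2). Suppose that $r\leq q^+$ forces $\dot s_n=\check s$. By (a) and (c), $r$ forces $s\rest\alpha_k$ into the generic filter for every $k\geq n$. By separativity, $r\leq s\rest\alpha_k$. The support of $s$ is a countable element of $M$, so it is contained in $\sup_k\alpha_k$. Hence $r\leq s$. We conclude that $q^+\Vdash\dot s_n\in\dot G_\gamma$ for all $n$. By (a) and (c), $q^+$ is $M$-generic.
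\end{proof}

\begin{cor}[$\DC$]\label{cor:cba}
A countable support iteration of proper complete Boolean algebras is proper and preserves $\DC$. \qed
\end{cor}

We will see in Corollary~\ref{cor:posets} that $\ZF+\DC$ does not prove this for partial orders.

\subsection{Limits of large cofinality}

At some limits a reflection argument applies, and neither properness nor a special presentation is needed.

\begin{prop}[$\ZFC$]\label{prop:large}
Consider a countable support iteration of length $\delta$, where $\kappa=\cf\delta>\omega_1$. Suppose that for all $\alpha<\delta$ we have $|\bP_\alpha|,|\sG_\alpha|<\kappa$ and $\sS_\alpha$ forces $\DC$. Then $\sS_\delta$ forces $\DC$.
\end{prop}

\begin{proof}
Let $\dot R$ be an $\sS_\delta$-name for a serial relation. Taking the union of a chain of length $\omega_1$, find a sufficiently elementary $N$ containing $\dot R$ and the iteration, such that $|N|<\kappa$, $N\cap\kappa\in\kappa$, and $\alpha=\sup(N\cap\delta)$ has cofinality $\omega_1$. Supports are countable, so $N\cap\bP_\delta=\bP_\alpha$ and $N\cap\sG_\delta=\sG_\alpha$.

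If $D\in N$ is dense in $\bP_\delta$, then $D\cap N$ is dense in $\bP_\alpha$, and so every generic $G$ meets it. As in Lemma~\ref{lem:MG}(2), $N[G]\prec_{\Sigma_2}W_\delta$. Every element of $\sG_\delta$ is a product of an element of $\sG_\alpha$ and an automorphism which is trivial below $\alpha$. The former preserves $N\cap\HS$. The latter fixes it pointwise, because generators in $N$ have support below $\alpha$. Thus $(N\cap\HS)^\bullet$ is invariant and $N[G]\in W_\delta$.

For $\dot x\in N\cap\HS$, define recursively $\dot x^-=\{(p,\dot y^-):(p,\dot y)\in\dot x\cap N\}$. This operation commutes with $\sG_\alpha$. So each $\dot x^-$ is an $\sS_\alpha$-name, and so is $\{\dot x^-:\dot x\in N\cap\HS\}^\bullet$. Since $G$ meets the dense sets of $N$ inside $N$,
\[\dot x^G\cap N[G]=\{\dot y^G:(p,\dot y)\in\dot x\cap N\text{ for some }p\in G\}.\]
Hence $\dot x^G\mapsto(\dot x^-)^{G_\alpha}$ is the transitive collapse of $N[G]$. This map lies in $W_\delta$, and its range lies in $W_\alpha$. The image of $\dot R^G$ is serial, so it has an infinite chain in $W_\alpha$. The preimage of this chain is as required.
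\end{proof}

\section{The normal form of a system}\label{sec:normal}

The hypotheses of Theorem~\ref{thm:main} refer to the way in which the iterands are presented. We now determine which extensions have such a presentation.

\subsection{The algebra of relations}

Fix a system $\sS=(\bP,\sG,\sF)$ and a regular uncountable cardinal $\lambda$. We write $W$ for $V[G]_\sS$. By \cite[Proposition~7.13 and Theorem~8.1]{KS}, the quotient forcing $\bP/\sS$ has an invariant name, and $W$ is the least model $V(\bP/\sS)$ of $\ZF$ containing it and extending $V$. Let $X$ be the transitive closure of $\{\bP/\sS\}$. All we use is that $X$ is a non-empty transitive set with an invariant name, and that $W=V(X)$.

In this section $E$ and $E'$ range over the bounded subsets of $\lambda$ which lie in $V$, and $X^E$ is computed in $W$. Let $\bB_E$ be the set of invariant closed $\sS$-names for subsets of $X^E$, ordered by forced inclusion. This is a complete Boolean algebra in $V$, whose suprema and infima are the names for unions and intersections.

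For $E\subseteq E'$, we identify the name for $R\subseteq X^E$ with the name for $\{h\in X^{E'}:h\rest E\in R\}$. This embeds $\bB_E$ into $\bB_{E'}$, since functions can be extended by the value $\emptyset$. Let $\bB=\bigcup_E\bB_E$ be the direct limit. For $b\in\bB_{E'}$, let $\exists_Eb\in\bB_E$ name the set of restrictions to $E$ of members of $b$. It is the least element of $\bB_E$ above $b$. Consequently, suprema in $\bB_E$ remain suprema in $\bB$.

In $W$, let $\bC=\bigcup_EX^E$, ordered by reverse inclusion. A generic filter for $\bC$ amounts to a surjection $g\colon\lambda\to X$ with $g\rest E\in W$ for all $E$. Let $h$ be an element of $\bC$, or such a $g$. We say that $h$ \emph{satisfies} $b\in\bB_E$ if $E\subseteq\dom h$ and $h\rest E\in b^G$. The names in the algebras $\bB_E$ are all invariant, so the function evaluating them belongs to $W$. Hence so does the satisfaction relation between $\bC$ and $\bB$.

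A permutation $\pi\in V$ of $\lambda$ acts on $\bB$ by relabelling coordinates, so that $h$ satisfies $\pi b$ if and only if $h\circ\pi$ satisfies $b$. The group $\fix(E)$ fixes $\bB_E$ pointwise.

\begin{definition}
The \emph{$\lambda$-normal form} $\sS^{[\lambda]}$ consists of $\bB\setminus\{0\}$, the group of all permutations of $\lambda$, and the filter generated by the groups $\fix(E)$.
\end{definition}

Note that $\sS^{[\lambda]}$ is uniformly definable from $\sS$ and $\lambda$. Its filter is $\lambda$-complete, being generated by the chain $\langle\fix(\alpha):\alpha<\lambda\rangle$.

\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item $\sS^{[\lambda]}$ is Boolean.
\item If $D\in V$ is dense in $\bB\setminus\{0\}$, then every $h\in\bC$ has an extension in $\bC$ which satisfies a member of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\exists_Eb=\bigvee\{\pi b:\pi\in\fix(E)\}$. The left side is an upper bound. Suppose that $0<c\leq\exists_Eb$, with $b,c\in\bB_{E'}$ and $E\subseteq E'$. Take $\pi\in\fix(E)$ moving $E'\setminus E$ off $E'$. In some extension $W$ there is $h\in X^{E'}$ satisfying $c$. There is then $h'\in X^{E'}$ which satisfies $b$ and agrees with $h$ on $E$. The function $h\cup(h'\circ\pi^{-1})$ satisfies $c\wedge\pi b$, so $c\wedge\pi b>0$, as needed.

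It follows that a set $U\subseteq\bB$ which is fixed by $\fix(E)$ has the supremum $\bigvee\{\exists_Eb:b\in U\}$, computed in $\bB_E$. This proves (1).

For (2), let $E=\dom h$. By density, $\bigvee\{\exists_Ed:d\in D\}=1$ in $\bB_E$. This supremum is a union, so $h$ satisfies $\exists_Ed$ for some $d\in D$.
\end{proof}

\begin{thm}\label{thm:normal}
The systems $\sS$ and $\sS^{[\lambda]}$ are weakly equivalent. More precisely:
\begin{enumerate}
\item Let $W=V[G]_\sS$, let $g$ be $\bC$-generic over $W$, and let $\Gamma_g$ be the set of $b\in\bB$ which $g$ satisfies. Then $\Gamma_g$ is $\bB$-generic over $V$, and
\[V[\Gamma_g]_{\sS^{[\lambda]}}=W,\qquad V[\Gamma_g]=W[g].\]
\item Every $\bB$-generic filter over $V$ is of this form.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\Gamma=\Gamma_g$ is an ultrafilter, it belongs to $W[g]$, and it is generic by Lemma~\ref{lem:algebra}(2).

For $\zeta,\xi<\lambda$ and an ordinal $\gamma$, let $e_{\zeta,\xi,\gamma}\in\bB_{\{\zeta,\xi\}}$ name the set of $h$ such that $h(\zeta)\in h(\xi)$ and $h(\zeta)$ has rank $\gamma$. By recursion on $\beta$, let
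\[\dot x_{\xi,\beta}=\{(e_{\zeta,\xi,\gamma},\dot x_{\zeta,\gamma}):\zeta<\lambda,\ \gamma<\beta,\ e_{\zeta,\xi,\gamma}>0\}.\]
We have $\pi\dot x_{\xi,\beta}=\dot x_{\pi(\xi),\beta}$, so these are $\sS^{[\lambda]}$-names. As $X$ is transitive and $g$ is onto, induction gives $\dot x_{\xi,\beta}^\Gamma=g(\xi)\cap V_\beta^W$. For large $\beta$, the invariant name $\{\dot x_{\xi,\beta}:\xi<\lambda\}^\bullet$ therefore has value $X$. Thus $W=V(X)\subseteq V[\Gamma]_{\sS^{[\lambda]}}$. Also $g\in V[\Gamma]$, and so $V[\Gamma]=W[g]$.

For the reverse inclusion, let $\dot x$ be an $\sS^{[\lambda]}$-name fixed by $\fix(E)$. By induction on names, assume that $\dot x^\Gamma\subseteq W$. Each $\pi\in\fix(E)$ induces the automorphism $h\mapsto h\circ\pi^{-1}$ of $\bC$ in $W$. For any generic $g'$ we have $\Gamma_{g'\circ\pi^{-1}}=\pi``\Gamma_{g'}$, so $g'$ and $g'\circ\pi^{-1}$ give $\dot x$ the same value. Any two extensions of $g\rest E$ can be made compatible by such an automorphism. Hence, in the forcing $\bC$ over $W$, the condition $g\rest E$ decides for each $y\in W$ whether $y$ belongs to the value of $\dot x$. It follows that $\dot x^\Gamma\in W$.

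For (2), map each $b\in\bB$ to the truth value of $b\in\Gamma_{\dot g}$ in the completion of $\bP*\dot\bC$. This homomorphism is injective, since every $b>0$ is satisfied in some extension. It sends dense sets to predense sets by (1). So it is a regular embedding, and every $\bB$-generic filter is induced by a $\bP*\dot\bC$-generic one.
\end{proof}

\subsection{Characterizing properness}

\begin{thm}[$\DC$]\label{thm:properchar}
For any system $\sS$, the following are equivalent:
\begin{enumerate}
\item $\sS$ forces $\DC$ and preserves stationary sets.
\item $\sS^{[\omega_1]}$ is a proper Boolean system.
\item $\sS$ is weakly equivalent to a proper system.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:normal} shows that (2) implies (3), and Proposition~\ref{prop:onestep} shows that (3) implies (1). Assume (1), and let $\lambda=\omega_1^V$. It is enough to show that $\bB$ is proper as a forcing notion.

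Let $Y=\lambda\cup\bB\cup\mathcal P(\bB)$. For $b>0$ and a countable $a\subseteq Y$, put
\[q(a,b)=b\wedge\bigwedge\Bigl\{\bigvee(D\cap a):D\in a\text{ is dense in }\bB\setminus\{0\}\Bigr\}.\]
Suppose that $q(M\cap Y,b)=0$ for some small model $M$ containing $\sS^{[\lambda]}$ and some $b>0$ in $M$. By Lemma~\ref{lem:stat}, $Z=\{a:q(a,b)=0\}$ is stationary.

Pass to an extension $W$ by $\sS$ in which some element of $\bC$ satisfies $b$. There $Z$ is still stationary. So for a large $\theta$ there is in $W$ a countable $N\prec V_\theta^W$ with $a=N\cap Y\in Z$, which contains $b$, $\bC$, $\langle\bB_\alpha:\alpha<\lambda\rangle$ and the satisfaction relation. The set $a$ is countable in $V$, so $\alpha=\sup(a\cap\lambda)<\lambda$. By elementarity, $a\cap\bB\subseteq\bB_\alpha$, and the domain of every $h\in N\cap\bC$ is contained in $\alpha$.

Work in $W$, and list the dense sets in $a$ as $\langle D_n:n<\omega\rangle$. Take $h_0\in N\cap\bC$ satisfying $b$. Given $h_n$, Lemma~\ref{lem:algebra}(2) and elementarity provide an extension $h_{n+1}\in N\cap\bC$ which satisfies a member of $D_n\cap N=D_n\cap a$. We take the first one in a fixed enumeration of $N$. Extend $\bigcup_nh_n$ to $h\in X^\alpha$. Suprema and infima in $\bB_\alpha$ are unions and intersections, so $h$ satisfies $q(a,b)$. This contradicts $a\in Z$.
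\end{proof}

If $\dot\sT$ is an invariant name for a system, then the closed name for its $\omega_1$-normal form is invariant too. Theorems~\ref{thm:main} and~\ref{thm:properchar} now give the following, by induction on the length.

\begin{cor}[$\DC$]\label{cor:all}
Suppose that each iterand of a countable support iteration is forced to be the $\omega_1$-normal form of a system which forces $\DC$ and preserves stationary sets. Then the iteration forces $\DC$ and preserves stationary sets. \qed
\end{cor}

By Theorem~\ref{thm:normal}, passing to the normal form does not change the extension produced by a single step. It only affects how the steps are combined at limits.

The next example shows why genericity has to be restricted to symmetric dense sets in Theorem~\ref{thm:main}.

\begin{exmp}\label{ex:improper}
Over $\ZFC$, let $W$ be the extension by the Boolean form of $\sA$, with generic filter $G$. The function $d(\iota)=a_\iota(0)$ is a cofinal branch of $T=(2^{<\omega_1})^V$. Transposing two rows shows that $d\notin W$. Over $W$, force with $\bC$ for $\lambda=\omega_1$. This is $\sigma$-closed, and it restores $\AC$ by Theorem~\ref{thm:normal}. Follow it by Baumgartner's proper forcing which makes $T$ essentially special, so that any outer model with a new cofinal branch of $T$ collapses $\omega_1$ \cite{Baumgartner}.

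The completion of this forcing, with the trivial group, is a proper Boolean system in $W$. If $K$ is generic for it over $V[G]$, then $d\notin W[K]$. So $\omega_1$ is collapsed in $V[G][K]$, while it is preserved in the symmetric extension $W[K]$.
\end{exmp}

\subsection{Characterizing Dependent Choice}

Recall that $\DC_\kappa$ is the following statement: if every $s\in Y^{<\kappa}$ is related by $R$ to some element of $Y$, then there is $f\colon\kappa\to Y$ with $(f\rest\xi)\mathrel Rf(\xi)$ for all $\xi<\kappa$. The next theorem applies to every system, including limits of iterations and systems which collapse cardinals.

\begin{thm}[$\ZFC$]\label{thm:DCchar}
Let $\sS=(\bP,\sG,\sF)$ be a system, $\kappa$ an infinite cardinal, and $\lambda>\kappa+|\bP|$ regular. Let $\bB=\bigcup_{\alpha<\lambda}\bB_\alpha$ be the algebra of $\sS^{[\lambda]}$. The following are equivalent:
\begin{enumerate}
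\item $\sS$ forces $\DC_\kappa$.
\item For every $b>0$ and all dense sets $D_\nu\subseteq\bB\setminus\{0\}$, $\nu<\kappa$, there are $\alpha<\lambda$ and $0<q\leq b$ such that every $D_\nu\cap\bB_\alpha$ is predense below $q$.
\item $\cf\lambda>\kappa$ holds in every full generic extension by $\bB$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$, $g$ and $\Gamma=\Gamma_g$ be as in Theorem~\ref{thm:normal}. Since $\lambda>|\bP|$, it is regular in $W$. Hence in $W$, descending sequences in $\bC$ of length less than $\lambda$ have lower bounds.

If $W\models\DC_\kappa$, then we can decide the values of a name for a $\kappa$-sequence of ordinals one at a time, and take a lower bound. So $W[g]=V[\Gamma]$ has no such sequences outside $W$. Thus (1) implies (3).

Assume (3), and let $Y,R\in W$ be an instance of $\DC_\kappa$. Fix an $\sS^{[\lambda]}$-name for $Y$. In $V$, well-order the names appearing in it so that, for each $\alpha<\lambda$, those fixed by $\fix(\alpha)$ form an initial segment. In $V[\Gamma]$, order the elements of $Y$ by their least names. Then $Y$ is an increasing union of initial segments $Y_\alpha$, $\alpha<\lambda$, each of which belongs to $W$ together with its well-ordering.

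In $V[\Gamma]$, let $f(\xi)$ be the least $y$ with $(f\rest\xi)\mathrel Ry$, for as long as there is one. Suppose that $\xi\leq\kappa$ and that $f\rest\xi$ is defined. By (3), its range is contained in some $Y_\alpha$. So $f\rest\xi$ is also the result of the same recursion carried out in $Y_\alpha$, and it belongs to $W$. It follows that the recursion continues up to $\kappa$ and that $f\rest\kappa\in W$. This proves (1).

If (3) holds, then $\Gamma$ meets all the sets $D_\nu$ within a single $\bB_\alpha$, and a condition below $b$ forcing this is as required in (2). Finally, assume (2), and let $\dot f$ be a $\bB$-name for a function from $\kappa$ to $\lambda$. Let $D_\nu$ consist of the conditions deciding $\dot f(\nu)$. By (2) and genericity, $\dot f^\Gamma$ is computed from $\Gamma\cap\bB_\alpha$ for some $\alpha<\lambda$. This set belongs to $W$, so $\dot f^\Gamma$ is bounded.
\end{proof}

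\section{Failure at limit stages}\label{sec:failure}

We work in $\ZFC$. Our two examples show that Theorem~\ref{thm:main} needs both the Boolean presentation and the existence of generic conditions, even if $\DC$ is assumed at all earlier stages.

\subsection{Countable cofinality}

\begin{thm}\label{thm:omega}
There is an iteration of length $\omega$ whose iterands are forced to have separative $\sigma$-closed posets and $\sigma$-complete filters, with the following properties.
\begin{enumerate}
\item Every $\sS_n$, $n<\omega$, forces $\DC$.
\item For any ideal of supports, $\sS_\omega$ forces that $\omega_1^V$ is countable and that some countable family of pairs has no choice function.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu=(2^{\aleph_0})^+$, and let $\bK$ be the poset of partial functions $(\omega_1\times2\times\mu)\times\mu\to2$ of size less than $\mu$. Its rows are indexed by $\omega_1\times2\times\mu$. Consider the permutations of the rows which, for each $\xi<\omega_1$, preserve or exchange the two blocks $\{\xi\}\times\{i\}\times\mu$. With the filter generated by pointwise stabilizers of countable sets, they form a system $\sK$. Let $X_{\xi,i}$ be the set of generic rows in the block $\{\xi\}\times\{i\}\times\mu$. The sequence of pairs $\langle\{X_{\xi,0},X_{\xi,1}\}:\xi<\omega_1\rangle$ has an invariant name.

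Let $\sT_0=\sK\times\sA$, where $\sA$ is the system of Example~\ref{ex:A}. In $W_1$, let $\bQ$ be the poset of countable partial functions $f\colon A\times\omega_1\to2$. Write $\rows(f)$ for the projection of $\dom f$ to $A$, and $\hgt(f)$ for the least $\xi$ with $\dom f\subseteq A\times\xi$. Setting $f^*(\iota,\eta)=f(a_\iota,\eta)$ defines an isomorphism from $\bQ$ onto $\bA$ in $V[G_1]$.

For $n\geq1$, the system $\sT_n$ will consist of a dense subset $\bQ_n$ of $\bQ$ and the trivial group. It adds a function $g_n\colon A\times\omega_1\to2$, which has an invariant $\sS_{n+1}$-name. Let $\bQ_1=\bQ$ and
\[\bQ_{n+1}=\{\emptyset\}\cup\{f\in\bQ:\forall\eta\leq\hgt(f)\ \exists a\in\rows(f)\ \ g_n(a,\eta)=1\}.\]

Put $\gamma_0(\iota,\eta)=a_\iota(\eta)$, and $\gamma_n(\iota,\eta)=g_n(a_\iota,\eta)$ for $n\geq1$. Suppose that $\bQ_1,\dots,\bQ_n$ are dense in $\bQ$. Then the generic filters for $\bP_{n+1}$ correspond exactly to the generic sequences $(k,\gamma_0,\dots,\gamma_n)$ for the $\sigma$-closed product $\bK\times\bA^{n+1}$. By genericity, for every $\eta$ there is $a$ with $g_n(a,\eta)=1$. We can add countably many such $a$ to the rows of any non-empty $f\in\bQ$ without changing its height. Hence $\bQ_{n+1}$ is dense as well.

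So every $\bQ_n$ is separative and $\sigma$-closed, and (1) follows by applying Proposition~\ref{prop:onestep} at each step. The later groups are trivial, so we identify the group and filter of $\sS_n$, for $1\leq n\leq\omega$, with those of $\sT_0$. In the correspondence above, an automorphism of $\sK$ acts on $k$ alone, and an automorphism of $\sA$ permutes the rows of all the $\gamma_i$ simultaneously.

\begin{claim}\label{claim:rows}
For every $p\in\bP_\omega$ there is a countable $E\subseteq\omega_1$ such that $\Vdash\rows(p(n))\subseteq\{\dot a_\iota:\iota\in E\}^\bullet$ for all $n\geq1$.
\end{claim}

\begin{proof}
By the definition of the iteration, there is a countable $E$ such that the subgroup $\fix(E)$ of the group of $\sA$ fixes every $p(n)$, $n\geq1$. Suppose that $u\in\bK\times\bA^n$ forces $p(n)^*=e$, where $e$ has a row $\iota\notin E$. Let $\pi$ transpose $\iota$ with a row outside $E$ which occurs in neither $u$ nor $e$. Then $\pi u$ is compatible with $u$, and it forces $p(n)^*=\pi e$. This is impossible, as $\pi e\neq e$.
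\end{proof}

\begin{claim}
$\sS_\omega$ forces that $\omega_1^V$ is countable.
\end{claim}

\begin{proof}
For $n\geq1$, let $h(n)$ be the least $\eta$ with $g_n(a_0,\eta)=1$. The function $h$ has an $\sS_\omega$-name. As $V\models\AC$, it is enough to show that $h$ is unbounded in $\omega_1^V$. Fix $p\in\bP_\omega$ and $\xi<\omega_1$, and let $E$ be as in Claim~\ref{claim:rows}.

We construct $r_n\leq p\rest n$ in $\bP_n$ and ordinals $\xi_n$ such that $r_n\Vdash\hgt(p(n))=\xi_n$. Begin with any suitable $r_1$ and $\xi_1$. Suppose that $\xi_n>0$. Below $r_n$, the function $p(n)$ is undefined on $A\times\{\xi_n\}$. Since $\bQ_n$ is dense in $\bQ$, there is $r\leq r_n^\frown p(n)$ in $\bP_{n+1}$ forcing
\[g_n(a_\iota,\xi_n)=0\quad\text{for all }\iota\in E.\]
By Claim~\ref{claim:rows} and the definition of $\bQ_{n+1}$, the condition $r$ forces $\hgt(p(n+1))<\xi_n$. Let $r_{n+1}\leq r$ decide this height to be $\xi_{n+1}$.

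The ordinals $\xi_n$ decrease, so we reach some $n$ with $\xi_n=0$. Then $r_n\Vdash p(n)=\emptyset$. Hence there is $r\leq r_n^\frown p(n)$ in $\bP_{n+1}$ which forces $g_n(a_0,\eta)=0$ for all $\eta\leq\xi$. Now $r^\frown p\rest[n+1,\omega)$ extends $p$ and forces $h(n)>\xi$.
\end{proof}

It remains to show that our sequence of pairs has no choice function in $W_\omega$. Suppose that $p$ forces the $\sS_\omega$-name $\dot c$ to be one. Take $\xi<\omega_1$ such that every automorphism of $\sK$ which moves only rows in $\{\xi\}\times2\times\mu$ fixes $\dot c$. We may assume that $p\Vdash\dot c(\xi)=\dot X_{\xi,i}$.

In $V[k]$, consider the set of triples $(n,u,e)$ such that $u\in\bA^n$ forces $p(n)^*=e$. It is a subset of a ground model set of size $2^{\aleph_0}$. By the closure of $\bK$, we may assume that the $\bK$-part $r$ of $p(0)$ decides it. So for generic filters containing $r$, the value of each $p(n)$, $n\geq1$, depends only on $\gamma_0,\dots,\gamma_{n-1}$.

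Since $|r|<\mu$, there is an automorphism $\pi$ of $\sK$ which exchanges the two blocks at $\xi$, moves no other rows, and makes $\pi r$ compatible with $r$. It does not affect the $\gamma_j$. Hence $r\cup\pi r$ forces $(\pi p)(n)=p(n)$ for all $n\geq1$, and so $p$ and $\pi p$ are compatible. But $\pi p\Vdash\dot c(\xi)=\dot X_{\xi,1-i}$, a contradiction.
\end{proof}

If each iterand above is replaced by its Boolean form, then the finite stages give the same models, while the countable support limit satisfies $\DC$ by Theorem~\ref{thm:main}. So countable support iteration does not respect the equivalence of systems.

By \cite[Theorem~4.7]{KS}, the final model of an iteration is an extension of any earlier stage by the tail of the iteration, with the same kind of support. In our example the tail over $W_1$ is an iteration of forcing notions. This gives the counterpart to Corollary~\ref{cor:cba}.

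\begin{cor}\label{cor:posets}
If $\ZF$ is consistent, then $\ZF+\DC$ does not prove that countable support iterations of separative $\sigma$-closed posets preserve $\omega_1$, nor that they preserve $\AC_\omega$. \qed
\end{cor}

\subsection{Uncountable cofinality}

\begin{thm}\label{thm:omegaone}
There is a countable support iteration of length $\omega_1$ whose iterands are forced to be Boolean systems with $\sigma$-complete filters, with the following properties.
\begin{enumerate}
\item Every $\sS_\alpha$, $\alpha<\omega_1$, forces $\AC$.
\item $\sS_{\omega_1}$ adds no countable sequences of ordinals.
\item $\sS_{\omega_1}$ forces $\neg\DC$.
\end{enumerate}
\end{thm}

\begin{proof}
Partition $\omega_1\setminus\{0\}$ into stationary sets $Z_\alpha$, $\alpha<\omega_1$, with $\min Z_\alpha>\alpha$. In $W_\alpha$, consider the poset of closed bounded subsets of $\omega_1$ which are disjoint from $Z_\alpha$, ordered by end-extension. Let $\sT_\alpha$ consist of its Boolean completion, the full automorphism group, and the filter of all subgroups.

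This algebra is weakly homogeneous. Indeed, any two closed bounded sets have extensions with the same maximum. These are equal or incompatible, and the cones below them are isomorphic, so some automorphism exchanges them.

Let $\alpha<\omega_1$. The sequence of trivial groups of length $\alpha$ has countable support, so it is a generator. Therefore $W_\alpha=V[G_\alpha]$, which gives (1). By the maximum principle, the usual countable support iteration of the posets of closed bounded sets is dense in $\bP_\alpha$. Its iterands are all $Z_\alpha$-complete in the sense of \cite[Chapter V, \S1]{Shelah}, because $Z_\alpha$ is disjoint from the earlier $Z_\beta$. A countable support iteration of $Z_\alpha$-complete posets is $Z_\alpha$-complete, and so it adds no countable sequences of ordinals.

For (2), it now suffices to show that every set of ordinals in $W_{\omega_1}$ lies in some $V[G_\alpha]$ with $\alpha<\omega_1$. Let $\dot x$ be an $\sS_{\omega_1}$-name, fixed by a generator whose support is contained in $\alpha$. Then every automorphism which is trivial below $\alpha$ fixes $\dot x$.

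Suppose that $p\rest\alpha=q\rest\alpha$. We define an automorphism $\pi$ by recursion, making it trivial below $\alpha$ and beyond the supports of $p$ and $q$. At the other coordinates, weak homogeneity and the maximum principle let us choose $\pi(\beta)$ with
\[\Vdash\pi(\beta)\bigl((\pi\rest\beta)(p(\beta))\bigr)\wedge q(\beta)>0.\]
By Lemma~\ref{lem:basic}(2), $\pi\in\sG_{\omega_1}$, and the coordinatewise meet of $\pi p$ and $q$ is a condition. So $p$ and $q$ cannot decide a statement $\check\xi\in\dot x$ in opposite ways. The ordinals in $\dot x^G$ are therefore those $\xi$ for which some $p$ with $p\rest\alpha\in G_\alpha$ forces $\check\xi\in\dot x$. This proves (2).

Finally, work in $W_{\omega_1}$. For each $\alpha<\omega_1$ there is a club disjoint from $\bigcup_{\beta<\alpha}Z_\beta$, since there is one in $W_\alpha$. If $\DC$ held, we could choose ordinals $\alpha_0<\alpha_1<\cdots$ and clubs $C_n$ such that
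\[C_n\cap\bigcup_{\beta<\alpha_n}Z_\beta=\emptyset\quad\text{and}\quad\alpha_{n+1}\in C_0\cap\dots\cap C_n.\]
By (2), $\alpha=\sup_n\alpha_n$ is below $\omega_1^V$. It belongs to every $C_n$, so $\alpha\notin Z_\beta$ for $\beta<\alpha$. Also $\alpha\notin Z_\beta$ for $\beta\geq\alpha$, as $\min Z_\beta>\beta$. But the sets $Z_\beta$ cover $\omega_1\setminus\{0\}$, a contradiction.
\end{proof}

We have not obtained a preservation theorem for the Boolean Prime Ideal theorem, which is also asked for in \cite[Question~4.12]{KS}. For $\DC$, the natural next step is to go beyond properness.

\begin{quest}
Is there a notion of revised countable support for symmetric systems for which Theorem~\ref{thm:main} extends to a suitable class of semiproper systems?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AK}
D.~Asper\'o and A.~Karagila, \emph{Dependent choice, properness, and generic absoluteness}, Rev. Symb. Log. \textbf{14} (2021), 225--249.

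\bibitem{Baumgartner}
J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, pp.~913--959.

\bibitem{Gilson}
F.~Gilson, \emph{Limit filters and Dependent Choice in countable-support symmetric iterations}, arXiv:2601.11008 (2026).

\bibitem{KarFodor}
A.~Karagila, \emph{Fodor's lemma can fail everywhere}, Acta Math. Hungar. \textbf{154} (2018), 231--242.

\bibitem{KarIt}
A.~Karagila, \emph{Iterating symmetric extensions}, J. Symb. Log. \textbf{84} (2019), 123--159.

\bibitem{KarDC}
A.~Karagila, \emph{Preserving dependent choice}, Bull. Pol. Acad. Sci. Math. \textbf{67} (2019), 19--29.

\bibitem{KSdist}
A.~Karagila and J.~Schilhan, \emph{Sequential and distributive forcings without choice}, arXiv:2112.14103.

\bibitem{KSgeom}
A.~Karagila and J.~Schilhan, \emph{Geometric condition for Dependent Choice}, Acta Math. Hungar. \textbf{172} (2024).

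\bibitem{KS}
A.~Karagila and J.~Schilhan, \emph{Towards a theory of symmetric extensions}, arXiv:2602.17338 (2026).

\bibitem{Shelah}
S.~Shelah, \emph{Proper and improper forcing}, second ed., Perspectives in Mathematical Logic, Springer, Berlin, 1998.

\bibitem{VAS}
M.~Viale, G.~Audrito and S.~Steila, \emph{A Boolean algebraic approach to semiproper iterations}, arXiv:1402.1714 (2014).

\end{thebibliography}

\end{document}
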